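\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Exact asymptotics for points of bounded height in monoid orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

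\begin{document}

\begin{abstract}
We count the points of bounded height in the infinite orbits of an arbitrary finite set of rational functions of degree at least two. Apart from sets of monomials, Chebyshev polynomials or Latt\`es maps, we find the exact order of growth, and an asymptotic formula unless the degrees are powers of one integer. Neither freeness nor genericity is assumed. This proves a conjecture of Hindes in dimension one, outside two families in which it can fail. On $\PP^N$ with $N\geq2$ we show that the conjectured limit exists under the same condition on the degrees, but that its positivity can fail for every choice of degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ denote the absolute multiplicative Weil height on $\PP^N(\Qb)$. The number of points of height at most $B$ in a Mordell--Weil group grows like a power of $\log B$, while in an infinite orbit of one endomorphism it grows like $\log\log B$. Orbits under several endomorphisms are expected to resemble the first example. Let $S=\{\phi_1,\dots,\phi_s\}$ be a set of endomorphisms of $\PP^N$ over $\Qb$, of degrees $d_1,\dots,d_s\geq2$, let $M_S$ be the monoid that they generate, and put
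\[
\Orb_S(P)=\{f(P):f\in M_S\},\qquad \cN_P(B)=\#\{Q\in\Orb_S(P):H(Q)\leq B\}.
\]
Hindes \cite[Theorem 1.1]{H} proved that if $s\geq2$, the degrees are distinct and $M_S$ is free, then for each $\epsilon>0$ there is a $b>0$ with
\begin{equation}\label{eq:hindes}
(\log B)^b\ll\#\{f\in M_S:H(f(P))\leq B\}\ll(\log B)^{b+\epsilon}
\end{equation}
for all $P$ of large height. Bell, Hindes and Zhong \cite{BHZ} replaced \eqref{eq:hindes} by an asymptotic formula when the degrees are \emph{acyclic}, that is, not all powers of one integer. Hindes \cite{H2} extended this to a class of partially commutative monoids.

These results count maps. Counting points is harder, because distinct maps can agree at $P$. The expected answer is \cite[Conjecture 1.3]{H}. We make explicit that the limit should be positive, since otherwise any large $b$ would do.

\begin{conjecture}[Hindes]\label{conj}
Suppose that $s\geq2$, that the degrees are distinct and that $M_S$ is free. Then there is a $b=b(S)$ such that $\cN_P(B)/(\log B)^b$ has a positive finite limit for all $P$ outside the union of a proper Zariski closed set and a set of bounded height.
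\end{conjecture}

The known cases lie in dimension one and require genericity. The bounds \eqref{eq:hindes} hold for $\cN_P(B)$ when the maps have degree at least four and have simple, pairwise disjoint critical values, and for certain sets of polynomials \cite[Theorems 1.5 and 1.6]{H}. For the first class an asymptotic formula is proved in \cite{BHZ}. Further sets of polynomials, with suitable initial points, are treated in \cite{Hom}.

In this paper we remove genericity, freeness and the distinctness of the degrees, and we allow every infinite orbit. Only the sets that come from algebraic groups have to be treated separately.

\begin{definition}
A set $S$ of rational functions is \emph{special} if its elements are self-coverings of one and the same orbifold of Euler characteristic zero. Concretely (see \cite{Mil}), after a common change of variable they are all monomials $a_ix^{\pm d_i}$, or all Chebyshev polynomials up to sign, or all Latt\`es maps with the same orbifold.
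\end{definition}

Let $\rho\geq0$ be the abscissa of convergence of $\sum_{f\in M_S}(\deg f)^{-z}$, and let $\sigma$ be the real solution of $\sum_i d_i^{-\sigma}=1$. Then $\rho\leq\sigma$, with equality when $M_S$ is free.

\begin{theorem}\label{thm:main}
Let $S$ be a finite non-special set of rational functions over $\Qb$ of degree at least two, and let $P\in\PP^1(\Qb)$ have infinite orbit.
\begin{enumerate}
\item If $\rho>0$, then $\cN_P(B)\asymp(\log B)^\rho$.
\item If $\rho>0$ and the degrees are acyclic, then $\cN_P(B)\sim a_P(\log B)^\rho$ for some $a_P>0$.
\item If $\rho=0$, then $\cN_P(B)\sim a_P\log\log B$ for some $a_P>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{BHPT}, we have $\rho=0$ exactly when all the $\phi_i$ have the same preperiodic points. Two maps with different preperiodic points generate a free monoid \cite{Bea}. For instance, every infinite orbit of $\{x^2,x^3+1\}$ satisfies (2) with $\rho=0.7878\ldots$.
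\end{remark}

Including the special sets, we obtain bounds of the shape \eqref{eq:hindes} for points, with no hypothesis on $S$.

\begin{corollary}\label{cor}
Let $S$ be any finite set of rational functions over $\Qb$ of degree at least two, and let $P\in\PP^1(\Qb)$ have infinite orbit. Then for all $\epsilon>0$,
\[
(\log B)^\rho(\log\log B)^{-s}\ll\cN_P(B)\ll(\log B)^{\rho+\epsilon}.
\]
Moreover, Conjecture \ref{conj} holds on $\PP^1$, with $b=\sigma$, whenever the degrees are acyclic and $S$ is not conjugate to a set of monomials.
\end{corollary}

\begin{remark}
Neither exception can be dropped. If the degrees are powers of $q$, then the logarithmic heights in $\Orb_S(P)$ have the form $q^n(\log H(P)+O(1))$. This prevents a positive limit when $H(P)$ is large; compare \cite{BHZ}. Next, the set $\{x^2,4x^3,8x^6\}$ acts on the exponent of $2^n$ by Klarner's maps $2n$, $3n+2$, $6n+3$, which generate a free monoid with $\sigma=1$ (see \cite{ST}). Kalmynin \cite{Kal} showed that their orbit of $0$ has density zero. So $\cN_P(B)=o(\log B)$ for infinitely many powers $P$ of $2$, whereas $\cN_P(B)\asymp\log B$ for $P=3^n$, $n\geq1$.
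\end{remark}

The passage from maps to points rests on the following uniform statement.

\begin{theorem}\label{thm:free}
Let $S$ be a finite non-special set of rational functions of degree at least two over a number field $K$. There is a $\tau\in M_S$ such that, for all but finitely many $x\in\PP^1(K)$, distinct elements of $M_S$ take distinct values at $\tau(x)$.
\end{theorem}

In arbitrary dimension, the existence of the limit in Conjecture \ref{conj} needs no Diophantine geometry.

\begin{theorem}\label{thm:limit}
Let $S$ be a finite set of endomorphisms of $\PP^N$ over $\Qb$ with acyclic degrees, all at least two. Then $\cN_P(B)/(\log B)^\sigma$ has a finite limit for every $P\in\PP^N(\Qb)$.
\end{theorem}

Positivity, on the other hand, can fail in every dimension $N\geq2$ and for all degrees.

\begin{theorem}\label{thm:counter}
Let $N,s\geq2$ and $d_1,\dots,d_s\geq2$. There are a set $S$ of endomorphisms of $\PP^N$ of these degrees with $M_S$ free, a number $\sigma'<\sigma$, and sets $U,V\subseteq\PP^N(\Qb)$ such that
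\[
\cN_P(B)\asymp(\log B)^\sigma\quad(P\in U),\qquad \cN_P(B)\ll(\log B)^{\sigma'}\quad(P\in V),
\]
and neither $U$ nor $V$ lies in the union of a proper Zariski closed set and a set of bounded height. In particular, Conjecture \ref{conj} is false for every $N\geq2$.
\end{theorem}

\begin{remark}
We do not decide for which orbits of monomials the limit is positive, nor when it is positive for Zariski dense orbits in dimension $N\geq2$. The constant $a_P$ in Theorem \ref{thm:main} is ineffective, since we use Faltings' theorem.
\end{remark}

We now outline the proofs in dimension one. An equality $u(x)=v(y)$ with $u,v\in M_S$ gives a rational point on the curve $u(X)=v(Y)$. The hypotheses of \cite{H,BHZ} ensure that the theorems of Faltings and Siegel already apply when $u$ and $v$ are generators. In general, infinitely many of these curves have components of genus at most one, and the infinitely many components of higher genus might all have sporadic points. We remove letters from $u$ and $v$ one at a time and follow the component through the given point. If its degree stays large, then it eventually becomes a correspondence between orbifolds of Euler characteristic zero (Proposition \ref{prop:towers}). This structure persists, and to prove that it does we need Faltings' theorem for only finitely many curves. A suitable word $\tau$ is incompatible with it, so only finitely many components occur next to $\tau$ (Proposition \ref{prop:key}). That gives Theorem \ref{thm:free}. It also shows that normal forms for the points of an orbit are paths in a graph with finitely many vertices, which we count by a Tauberian theorem.

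The use of orbifolds follows Pakovich \cite{Pak1,Pak2}; Lemma \ref{lem:create} is a variant of the main theorem of \cite{Pak2}. Twists are controlled as in Darmon--Granville \cite{DG}. The cones of Section \ref{sec:count} go back to Cannon \cite{Can}, and Lemma \ref{lem:mult} adapts a standard argument on the growth of groups (see \cite{Yang}). The transfer from degrees to heights is that of \cite{BHZ,H2}.

\section{Auxiliary results}

We begin with words and heights. Write $M=M_S$, $d=\max d_i$, $h=\log H$ and $T=\log B$. Let $W$ be the free monoid of words in the letters $\phi_i$. The word $\theta_1\cdots\theta_n$ acts as $\theta_1\circ\dots\circ\theta_n$. Prefixes are on the left, suffixes are on the right, and subwords are contiguous. By Tate's telescoping argument \cite[\S2]{H}, there is a $b_S\geq1$ with
\begin{equation}\label{eq:tate}
\Big|\frac{h(f(Q))}{\deg f}-h(Q)\Big|\leq b_S\qquad\text{for all }f\in M,\ Q\in\PP^N(\Qb).
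\end{equation}
Call $Q$ \emph{high} if $h(Q)\geq4b_S$. For such $Q$,
\begin{equation}\label{eq:high}
\tfrac34\deg(f)\,h(Q)\leq h(f(Q))\leq\tfrac54\deg(f)\,h(Q),
\end{equation}
so every letter strictly increases the height.

Given $h_1\geq4b_S$, Northcott's theorem shows that only finitely many points of $\Orb_S(P)$ have height less than $h_1$. Hence, up to a finite set,
\begin{equation}\label{eq:roots}
\Orb_S(P)=MA:=\{f(Q):f\in M,\ Q\in A\}
\end{equation}
for a finite set $A$ of points of height at least $h_1$. In particular,
\begin{equation}\label{eq:upper}
\cN_P(B)\ll m(T),\qquad\text{where } m(T):=\#\{f\in M:\deg f\leq T\}\ll T^{\rho+\epsilon}.
\end{equation}
For $D>1$ put $M_D=\{f\in M:D\leq\deg f<dD\}$.

\begin{lemma}\label{lem:sub}
Let $E\subseteq M$ be the image of a set of words that is closed under taking subwords, and let $z\in\mathbb{R}$. If $\sum_{f\in E\cap M_D}(\deg f)^{-z}<1$ for some $D>1$, then $\sum_{f\in E}(\deg f)^{-z+\epsilon}$ converges for some $\epsilon>0$. In particular, $\#M_D\geq D^\rho$ for all $D>1$.
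\end{lemma}

\begin{proof}
The hypothesis persists when $z$ is decreased slightly. Every element of $E$ is a product of elements of $E\cap M_D$ and one element of degree less than $D$, so the sum is bounded by a geometric series. For the last claim take $E=M$ and $z=\rho$, where the conclusion is false.
\end{proof}

We turn to orbifolds. In the rest of this section curves are smooth, projective and irreducible over $\Qb$. A curve and its function field are denoted by the same letter, and composita are taken in a common overfield.

\begin{definition}
An \emph{angle function} on a curve $C$ of genus $g$ is a function $\alpha:C\to\Q_{\geq0}$, equal to $1$ at almost all points, with $\sum_{z\in C}(1-\alpha(z))=2-2g$. It is \emph{flat} if its values lie in $\{0,1,\frac12,\frac13,\dots\}$.
\end{definition}

For a finite map $\pi:C'\to C$ put $(\pi^*\alpha)(z)=e_\pi(z)\alpha(\pi(z))$, where $e_\pi$ is the ramification index. By Riemann--Hurwitz, $\pi^*\alpha$ is an angle function if and only if $\alpha$ is. We say that $\alpha$ is \emph{flat on $C'$} if $\pi^*\alpha$ is flat. It is then flat on every field between $C$ and $C'$. If $\alpha$ is flat on $C_1$ and on $C_2$, then it is flat on $C_1C_2$, because ramification indices in a compositum are least common multiples (Abhyankar's lemma).

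A flat $\alpha$ is the same as an orbifold structure $1/\alpha$ of Euler characteristic zero. Either $g=1$ and $\alpha=1$, or $g=0$ and the signature is one of
\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]
So there are at most four \emph{singular} points, where $\alpha\neq1$, and the non-zero values of $\alpha$ are at least $1/6$. We will also use repeatedly that a map of degree $n$ from a curve of genus at most one has at most $2n$ ramification points.

The next three lemmas create a flat structure, spread it, and push it down.

\begin{lemma}\label{lem:create}
Let $F'$ and $E$ be finite extensions of a function field $F$ with $[F':F]\leq n$ and $[E:F]>n\,(n!)^2$. Suppose that $EF'$ has genus at most one and that $[EF':E]>60$. Then there are a field $Z$ with $F\subseteq Z\subseteq E$ and $[Z:F]\leq n!$, and an angle function on $Z$ that is flat on $ZF'$.
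\end{lemma}

\begin{proof}
Let $\widetilde E$ be the Galois closure of $EF'/E$, with group $G$. There are at most $2n$ branch points, so $2g(\widetilde E)-2\leq2n\cdot n!$. Let $Y$ be the compositum of the $G$-conjugates of $F'$. Then $[Y:F]\leq n!$ and hence $[\widetilde E:Y]>n\cdot n!$. By Riemann--Hurwitz, $g(Y)\leq1$.

Since $\widetilde E=EY$, the group $G$ acts faithfully on $Y$, and $\#G>60$. If $g(Y)=1$, take $\alpha=1$. If $g(Y)=0$, then $G$ is cyclic or dihedral and preserves a pair of points; take $\alpha=0$ there and $\alpha=1$ elsewhere. In both cases $\alpha$ is flat and $G$-invariant, so it is pulled back from $Z=Y^G\subseteq E$. Finally, $ZF'\subseteq Y$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $C_1,C_2$ be finite extensions of $C$ with $[C_2:C]\leq n$ and $[C_1:C]>36n^2$. Suppose that $C_1C_2$ has genus at most one. If an angle function $\alpha$ on $C$ is flat on $C_1$, then it is flat on $C_2$ and on $C_1C_2$.
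\end{lemma}

\begin{proof}
Suppose that the angle at $z\in C_2$ is neither $0$ nor the reciprocal of an integer. The image of $z$ in $C$ has angle at least $1/6$, so the ramification indices of $C_1/C$ above it are at most $6$. The same then holds for $C_1C_2/C_2$ above $z$. As $[C_1C_2:C_2]>36n$, more than $6n$ points of $C_1C_2$ lie above $z$, and none of them has angle $1$.

But a point of $C_1C_2$ of angle different from $1$ is ramified over $C_1$ or lies above a singular point of $C_1$. Since $[C_1C_2:C_1]\leq n$, there are at most $2n+4n$ such points, a contradiction.
\end{proof}

\begin{lemma}\label{lem:descend}
Let $C$ and $F'$ be finite extensions of $F$ with $[C:F]=[CF':F']=\kappa$ and $[F':F]>36\kappa^2$. If an angle function $\alpha$ on $C$ is flat on $CF'$, then it is pulled back from $F$.
\end{lemma}

\begin{proof}
Put $\beta(c)=\alpha(c)/e_{C/F}(c)$ for $c\in C$. We must show that $\beta$ is constant on the fibre over each $z\in F$. Define $\beta'\leq1$ in the same way for $CF'/F'$. The fibre product of $C$ and $F'$ is irreducible, so any $c\in C$ and $z'\in F'$ above $z$ lie below a common point $c'\in CF'$. Then
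\[
\beta'(c')=e_{F'/F}(z')\,\beta(c).
\]
We may assume that $\beta(c)>0$ for some $c$ above $z$. Then $\beta(c)\geq1/(6\kappa)$, so $e_{F'/F}(z')\leq6\kappa$ for all $z'$ above $z$, and there are more than $6\kappa$ such points $z'$. At most $2\kappa+4$ of them lie below a point of $CF'$ that is singular or ramified over $F'$. For any other $z'$ we get $\beta(c)=1/e_{F'/F}(z')$ for all $c$ above $z$.
\end{proof}

Call a rational function $f$, or a word representing it, \emph{flat} if $f^*\alpha$ is flat for some angle function $\alpha$ on $\PP^1$. If $f\circ g$ is flat, then so are $f$ and $g$. In this language, $S$ is special if there is a flat $\alpha$ with $\phi^*\alpha=\alpha$ for all $\phi\in S$.

\begin{lemma}\label{lem:tau}
If a set $S$ of rational functions is not special, then some $\tau\in M$ is not flat.
\end{lemma}

\begin{proof}
Suppose that $f^*\alpha$ is flat and $\deg f>24$. If $\alpha(z)=1/n$, then $z$ has more than four preimages, so one of them has angle $1$. Thus the largest ramification index above $z$ is $n\leq6$. If $\alpha(z)=0$, then $z$ has at most two preimages, and the largest index exceeds $12$. So $\alpha=\alpha_f$ is determined by $f$.

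Now suppose that every element of $M$ is flat. For $f,g\in M$ of degree greater than $24$, uniqueness gives $\alpha_{fg}=\alpha_f$ and $\alpha_g=f^*\alpha_f$. Hence $\alpha=\alpha_g$ does not depend on $g$. For $\phi\in S$ we get $\phi^*\alpha=\phi^*\alpha_{\phi g}=\alpha_g=\alpha$, so $S$ is special.
\end{proof}

\section{Height-counting in all dimensions}

The two results on $\PP^N$ use only the facts about heights above.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Since the degrees are acyclic, $\sigma>0$ and the number of words of degree at most $T$ is asymptotic to $c_0T^\sigma$ for some $c_0>0$ \cite[\S2.1]{BHZ}. For high $Q$ let
\[
W_Q(T)=\#\{w\in W:h(w(Q))\leq T\}.
\]
Sort the words by their suffix of length $n$. By \eqref{eq:tate}, the upper and lower limits of $W_Q(T)/T^\sigma$ lie between the two numbers $c_0\sum_{|w|=n}(h(w(Q))\pm b_S)^{-\sigma}$, whose ratio tends to $1$ as $n\to\infty$. So $W_Q(T)/T^\sigma$ has a limit $c(Q)$. The case $n=0$ shows that $c(Q)\gg h(Q)^{-\sigma}$. Together with \eqref{eq:high}, this gives
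\begin{equation}\label{eq:dom}
W_Q(T)\ll c(Q)\,T^\sigma\qquad\text{uniformly in $Q$ and $T$.}
\end{equation}

Take $A$ as in \eqref{eq:roots}. Regard each $(\phi,Q)\in S\times MA$ as an edge from $Q$ to $\phi(Q)$. For each point of $MA$ outside $A$ select one incoming edge, and let $R$ be the set of edges not selected. Heights increase along edges, so each point of $MA$ is reached from $A$ by exactly one path of selected edges. Every other path from $A$ has a first edge in $R$. Therefore
\[
\sum_{Q\in A}W_Q(T)=\#\{Q\in MA:h(Q)\leq T\}+\sum_{(\phi,Q)\in R}W_{\phi(Q)}(T).
\]
Fatou's lemma shows that $\sum_Rc(\phi(Q))$ is finite. By \eqref{eq:dom} and dominated convergence,
\[
\lim_{B\to\infty}\frac{\cN_P(B)}{(\log B)^\sigma}=\sum_{Q\in A}c(Q)-\sum_{(\phi,Q)\in R}c(\phi(Q)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a prime $p>s$. The polynomial maps
\[
\phi_i(x_1,\dots,x_N)=\big(x_1^{d_i},\ x_2^{d_i}+ip(x_1-1),\ x_3^{d_i},\dots,x_N^{d_i}\big)
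\]
extend to endomorphisms of $\PP^N$. Each maps $(p\mathbb{Z}_{>0})^N$ injectively into itself. The images are disjoint, because the second coordinate of $\phi_i$ is congruent to $-ip$ modulo $p^2$ there. Also, no non-empty word fixes a point of this set. So distinct words take distinct values at each of its points. Hence $M$ is free, and $\cN_P(B)\asymp T^\sigma$ on the set $U$ of high points of $(p\mathbb{Z}_{>0})^N$.

Let $V$ be the set of high affine points with $x_1^{d_1^k}=1$ for some $k$. Choose $0<\sigma''<\sigma'<\sigma$ with $\sum_{i\geq2}d_i^{-\sigma''}<1$. Let $P\in V$, with $k$ as above. A word containing $k$ letters $\phi_1$ sends $P$ into the hyperplane $x_1=1$, on which the action of a word depends only on its degree. So a point of $\Orb_S(P)$ of logarithmic height at most $T$ is determined by two data: a word of degree at most $T$ with at most $k$ letters $\phi_1$, and a number at most $T$ that is a product of the $d_i$. There are $O(T^{\sigma''})$ choices for the first and $O((\log T)^s)$ for the second. Thus $\cN_P(B)\ll T^{\sigma'}$.

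Both $U$ and $V$ remain Zariski dense when $x_2$ is restricted to integers beyond any given bound. This proves the last assertion.
\end{proof}

\section{Collisions in dimension one}

In this section we prove Theorem \ref{thm:free}. The geometric input concerns two infinite towers of function fields over $\Qb$,
\[
F_0\subset F_1\subset F_2\subset\cdots,\qquad F_0=G_0\subset G_1\subset G_2\subset\cdots,
\]
in which every step has degree between $2$ and $d$. Put
\[
k(i,j)=[F_iG_j:F_i],\qquad l(i,j)=[F_iG_j:G_j],\qquad r(i,j)=\frac{l(i,j)}{k(i,j)}=\frac{[F_i:F_0]}{[G_j:G_0]}.
\]

\begin{proposition}\label{prop:towers}
There is a $k_0=k_0(d)$ with the following property. Suppose that every $F_iG_j$ has genus at most one, and that for each large $i$ there is a $j$ with $d^{-3}\leq r(i,j)\leq d^3$ and $k(i,j)\,l(i,j)>k_0$. Then for all large $i$ and $j$, the curve $F_iG_j$ carries a flat angle function that is pulled back both from $F_i$ and from $G_j$.
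\end{proposition}

\begin{proof}
Put $n_0=36d^2$, $R=d^2(n_0+1)^2$ and $n=R^2$. Let $\Sigma$ be the set of $(i,j)$ with $R^{-1}\leq r\leq R$ and $i+j$ beyond a large fixed bound. If $j$ is increased so that $r$ is divided by $D$, then $kl$ is multiplied by a number in $[1/D,D]$. Hence $kl>k_0/(d^3R)$ on $\Sigma$. We choose $k_0$ so large that
\begin{equation}\label{eq:large}
k,\ l>n\,(n!)^2\qquad\text{on }\Sigma.
\end{equation}
From now on the two towers play symmetric roles.

Let $(i_0,j_0)$ minimize $kl$ on $\Sigma$. By symmetry we may assume that $r(i_0,j_0)\leq1$. Let the \emph{band} be the set of $(i,j)$ with $i\geq i_0$, $j\geq j_0$ and $R/d^2\leq r\leq R$. Since $l^2=kl\cdot r$, we have $l(i,j)>n_0\,l(i_0,j_0)$ in the band. As $l(i_0,j)$ is non-increasing in $j$, this gives
\begin{equation}\label{eq:band}
[F_iG_j:F_{i_0}G_j]=\frac{l(i,j)}{l(i_0,j)}>n_0\qquad\text{in the band.}
\end{equation}

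Choose $i_1$ with $(i_1,j_0)$ in the band. Then $[F_{i_1}:F_{i_0}]\leq n$. By \eqref{eq:large} and \eqref{eq:band}, Lemma \ref{lem:create} applies to $F=F_{i_0}$, $F'=F_{i_1}$ and $E=F_{i_0}G_{j_0}$. It gives a field $Z$ with $F_{i_0}\subseteq Z\subseteq F_{i_0}G_{j_0}$ and $[Z:F_{i_0}]\leq n!$, and an angle function $\alpha$ on $Z$ that is flat on $ZF_{i_1}$.

Consider the lattice path that runs from $(i_1,0)$ to $(i_1,j_0)$, and afterwards increases $i$ when $r\leq R/d$ and increases $j$ otherwise. Its second part stays in the band, and both coordinates tend to infinity. We claim that $\alpha$ is flat on $ZF_iG_j$ all along this path.

For a step $j\to j+1$, apply Lemma \ref{lem:spread} with
\[
C=ZG_j,\qquad C_1=ZF_iG_j,\qquad C_2=ZG_{j+1}.
\]
If $j\geq j_0$, then $[C_1:C]>n_0$ by \eqref{eq:band}. If $j<j_0$, then $[C_1:C]$ is at least as large as it is for $j=j_0$. For a step $i\to i+1$ we have $j\geq j_0$, and we apply the lemma with
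\[
C=ZF_i,\qquad C_1=F_iG_j,\qquad C_2=ZF_{i+1}.
\]
Here $[C_1:C]\geq k(i,j)/n!>n_0$. This proves the claim. Hence $\alpha$ is flat on $ZF_iG_j$ for all $i$ and $j$.

Finally, $[ZF_i:F_i]$ is non-increasing, hence constant for large $i$. For such $i$, Lemma \ref{lem:descend} with $F=F_i$, $C=ZF_i$ and $F'=F_{i'}$, where $i'$ is much larger than $i$, shows that the pull-back of $\alpha$ to $ZF_i$ comes from $F_i$. The same argument applies to $ZG_j/G_j$.
\end{proof}

Now let $N=1$ and let $S$ be defined over a number field $K$.

\begin{definition}
A \emph{collision curve} is a geometrically irreducible component $\Gamma$, defined over $K$, of a curve $u(X)=v(Y)$ in $\PP^1\times\PP^1$, where $u,v\in W$ and $d^{-3}\leq\deg u/\deg v\leq d^3$. Let $k$ and $l$ be its degrees over the $X$-line and the $Y$-line, so that $l/k=\deg u/\deg v$. The \emph{size} of $\Gamma$ is $kl$. We call $\Gamma$ \emph{flat} if its normalization carries a flat angle function that is pulled back from both lines.
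\end{definition}

By the genus of $\Gamma$ we mean its geometric genus.

\begin{lemma}\label{lem:north}
There are only finitely many collision curves of size at most a given integer $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:tate}, the points of such a curve with $X\in\{0,1,\dots,2n^2\}$ have bounded height. They also have degree at most $n$ over $K$, so they lie in a fixed finite set. Two distinct such curves meet in at most $2n^2$ points, so each is determined by its intersection with this set.
\end{proof}

\begin{lemma}\label{lem:arith}
For each integer $n\geq1$ there is an $h_n$ with the following property. Let $\Gamma$ be a flat collision curve with $k>36n^2$, and let $\alpha$ be the corresponding angle function on the $X$-line. Suppose that $(w(x),y)$ is a smooth point of $\Gamma$, where $w\in W$ has degree at most $n$, where $x,y\in\PP^1(K)$, and where $h(x)\geq h_n$. Then $w^*\alpha$ is flat. The same holds with the two coordinates exchanged.
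\end{lemma}

\begin{proof}
Let $\Gamma$ be a component of $u(X)=v(Y)$. As $v'$ runs over the suffixes of $v$, the fields $K(X,v'(Y))$ form a tower from $K(X)$ to $K(\Gamma)$ with steps of degree at most $d$. So one of them is the function field of a cover $C$ of the $X$-line of degree in $(36n^2,36n^2d]$. The function $\alpha$ is flat on $C$, and $w(x)$ lifts to a $K$-point of $C$. We claim that there is a number field $K'$, depending only on $S$, $K$ and $n$, over which all the covers $C$ arising in this way fall into finitely many isomorphism classes.

Since $C$ has genus at most one, its branch locus is a Galois-stable set of bounded cardinality. If $z$ is a branch point, then $u(z)$ is a critical value of $v$. So $u(z)$ is the image of a critical point of some $\phi_i$ under a prefix of $v$, and $h(z)$ is bounded by \eqref{eq:tate}. Hence there are finitely many branch loci. By the Riemann existence theorem, there are finitely many covers up to isomorphism over $\Qb$.

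Let $\mathfrak p$ be a prime of $K$ of residue characteristic greater than $d$, at which all the $\phi_i$ have good reduction. Put $t=u(X)=v(Y)$. The reductions of $u$ and $v$ are separable and of full degree. So the $\mathfrak p$-adic Gauss valuation of $K(t)$ extends only to the Gauss valuations of $K(X)$ and $K(Y)$, and these extensions are unramified, with separable residue extensions. Therefore $K(C)/K(X)$ is unramified, in the same sense, above the Gauss valuation.

Now suppose that two of our covers are isomorphic over $\Qb$. Let $L$ be the compositum of their Galois closures over $K(X)$, and let $K_1$ be its field of constants. Since $\Gal(L/K_1(X))=\Gal(L\Qb/\Qb(X))$, the covers are isomorphic over $K_1$. The extension $K_1/K$ has bounded degree and is unramified at all primes $\mathfrak p$ as above. By Hermite's theorem there are finitely many such fields, and the claim follows.

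So $x$ lifts to a $K'$-point on one of finitely many curves, which is isomorphic to the fibre product of $C$ and $w$. By Faltings' theorem \cite{Fal}, their components of genus at least two contain finitely many $K'$-points. If $h(x)$ is large, then some component therefore has genus at most one, and Lemma \ref{lem:spread} shows that $w^*\alpha$ is flat.
\end{proof}

We can now state the main finiteness result. It is uniform in the words $u$ and $v$.

\begin{proposition}\label{prop:key}
For each non-flat word $\tau$ there are a finite set $\cF$ of collision curves and a number $h_0\geq4b_S$ with the following properties. Let $x,y\in\PP^1(K)$ have height at least $h_0$, and let $u,v\in W$.
\begin{enumerate}
\item If $u(\tau(x))=v(y)$ and $d^{-3}\leq\deg u/\deg v\leq d^3$, then exactly one component of $u(X)=v(Y)$ passes through $(\tau(x),y)$, and it belongs to $\cF$.
\item If $u(\tau(x))=v(\tau(x))$, then $u=v$ in $M$.
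\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=d^3\deg\tau$. Choose $k_1\geq k_0$ so that every collision curve of size greater than $k_1$ has $k,l>36n^2$. Call the other collision curves \emph{small}. They are finite in number by Lemma \ref{lem:north}.

A \emph{successor} of a collision curve $\Gamma$ is a geometric component, defined over $K$, of $(\phi\times\mathrm{id})^{-1}(\Gamma)$ if $l\leq k$, or of $(\mathrm{id}\times\phi)^{-1}(\Gamma)$ if $l>k$, where $\phi\in S$. It is again a collision curve. An \emph{excursion} is a sequence $\Gamma_0,\dots,\Gamma_m$, each term a successor of the previous one, such that $\Gamma_0$ is small and $\Gamma_1,\dots,\Gamma_{m-1}$ have genus at most one and are neither small nor flat.

There are finitely many excursions. Otherwise K\"onig's lemma gives an infinite one. Write $\Gamma_0$ as a component of $u_0(X)=v_0(Y)$. Let $F_0$ be generated by this common value. Build towers $(F_i)$ and $(G_j)$ from the letters of $u_0$ and $v_0$, followed by the letters added on each side along the excursion. Both towers are infinite, each $\Gamma_m$ has function field $F_iG_j$ for some $(i,j)$, and every $F_iG_j$ lies in the function field of some $\Gamma_m$. By Proposition \ref{prop:towers}, $\Gamma_m$ is flat for large $m$, a contradiction.

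Let $\cF_0$ be the finite set of curves that occur in excursions. Take $h_0\geq\max(4b_S,h_n)$. Also take it larger than the heights of the critical points of the $\phi_i$, and of the coordinates of the $K$-points on the members of $\cF_0$ of genus at least two. The latter is possible by Faltings' theorem.

Assume the hypothesis of (1). For all factorizations $u=u'u''$ and $v=v'v''$, the point $(u''\tau(x),v''(y))$ lies on $u'(X)=v'(Y)$. It is a smooth point, since $u'$ is unramified at $u''\tau(x)$. So it lies on a unique component, which is defined over $K$. Start with $u'$ and $v'$ empty, so that this component is the diagonal, which is small. Move one letter from $u''$ to $u'$ if $\deg u'\leq\deg v'$, and from $v''$ to $v'$ otherwise. Stop when the required letter does not exist. This produces a sequence of successors.

We claim that every curve in the sequence is flat or is the last term of an excursion. Assume this for $\Gamma$, and consider the next curve. If $\Gamma$ is small, then a new excursion begins at $\Gamma$. If $\Gamma$ is flat and not small, then the next curve is flat, by Lemma \ref{lem:arith} and because flatness passes to composita. If $\Gamma$ is neither, then it lies in $\cF_0$ and has genus at most one by the choice of $h_0$, so its excursion extends. This proves the claim.

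When the process stops, one of $u'',v''$ is empty and the other has degree at most $d^3$. If the last curve were flat and not small, then Lemma \ref{lem:arith} would show that $u''\tau$ is flat, and hence that $\tau$ is flat. So the last curve lies in $\cF_0$. The component in (1) has size at most $d^3$ times as large, and Lemma \ref{lem:north} proves (1).

For (2), enlarge $h_0$ so that no member of $\cF$ other than the diagonal contains a point $(z,z)$ with $h(z)\geq h_0$. If $u(\tau(x))=v(\tau(x))$, then $3/5\leq\deg u/\deg v\leq5/3$ by \eqref{eq:high}. So (1) applies with $y=\tau(x)$, and the diagonal is a component of $u(X)=v(Y)$.
\end{proof}

Theorem \ref{thm:free} follows from Lemma \ref{lem:tau}, Proposition \ref{prop:key}(2) and Northcott's theorem.

\section{Counting orbit points in dimension one}\label{sec:count}

Until the proof of Corollary \ref{cor}, the set $S$ is non-special, $P$ has infinite orbit, $K$ is a field of definition for both, and $\tau$ is a fixed non-flat word. We first draw two consequences of Proposition \ref{prop:key} for relations in $M$. Say that $f\in M$ \emph{meets} $\Theta\in M$ if
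\[
fg'=p\,\Theta g\quad\text{for some }p,g,g'\in M\text{ with }\deg(p\Theta)\leq\deg f.
\]

\begin{lemma}\label{lem:mult}
We have $\#M_D\ll D^\rho$. Moreover, if $\Theta$ is not flat, then the sum of $(\deg f)^{-\rho}$ over the $f\in M$ that do not meet $\Theta$ converges.
\end{lemma}

\begin{proof}
Let $\Theta$ be non-flat. We first show that the map $(f,g)\mapsto f\Theta g$ on $M_D\times M$ has fibres of cardinality bounded independently of $D$. Suppose that $f_0\Theta g_0=f\Theta g$. Evaluate at the points of $\PP^1(K)$ of large height and apply Proposition \ref{prop:key} to $\Theta$. It follows that the curve parametrized by $(\Theta g_0,\Theta g)$ lies in a fixed finite set. Given $g_0$, this leaves boundedly many choices for $g$, and $g$ determines $f$.

Now let $E\subseteq M$ be such that this map is at most $c$-to-one on $E\times M$. For $z>\rho$,
\[
\sum_{f\in E}(\deg f\Theta)^{-z}\sum_{g\in M}(\deg g)^{-z}\leq c\sum_{g\in M}(\deg g)^{-z}.
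\]
Cancelling and letting $z\to\rho$ gives $\sum_{f\in E}(\deg f)^{-\rho}\leq c(\deg\Theta)^\rho$. The first assertion is the case $E=M_D$, $\Theta=\tau$. For the second, let $E$ consist of the maps that do not meet $\Theta$. If $f_0\Theta g_0=f\Theta g$ with $f_0,f\in E$, then the degrees of $f_0$ and $f$ differ by a factor less than $\deg\Theta$. So the fibres are again bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(1)}]
By Lemmas \ref{lem:sub} and \ref{lem:mult}, $\#M_D\asymp D^\rho$. By Theorem \ref{thm:free}, the orbit of $P$ contains a point $Q$ at which distinct elements of $M$ take distinct values. So $\cN_P(B)\geq m(T/(h(Q)+b_S))$. Together with \eqref{eq:upper}, this gives
\begin{equation}\label{eq:order}
\cN_P(B)\asymp m(T)\asymp\begin{cases}T^\rho&\text{if }\rho>0,\\ \log T&\text{if }\rho=0,\end{cases}
\end{equation}
which contains (1).
\end{proof}

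If $M$ is free, then part (2) now follows from Theorem \ref{thm:limit}. To allow relations, we need to know that a word meeting a long power of $\tau$ has a short non-flat subword at the corresponding place.

\begin{lemma}\label{lem:parallel}
There are a power $\Theta_0$ of $\tau$, a finite set $\cT$ of non-flat words and a finite set $\mathcal D\subset\Q_{>0}$ with the following property. If $f\in W$ and $p,g,g'\in M$ satisfy $fg'=p\,\Theta_0g$ in $M$ and $\deg(p\Theta_0)\leq\deg f$, then $f=f_1vf_2$ in $W$, with $v\in\cT$ and $\deg f_1/\deg p\in\mathcal D$.
\end{lemma}

\begin{proof}
Let $\cF$ be the set attached to $\tau$ by Proposition \ref{prop:key}, and let $\kappa$ bound the degrees $k,l$ of its members. Choose $j$ with $\deg\tau^j>36\kappa^2$, and put $n=\kappa\deg\tau^{\kappa j}$. Choose $m\geq\kappa j$ with $\deg\tau^m>36n^2d$, and put $\Theta_0=\tau^{m+1}$.

Let $f_1$ and $f_1v$ be the shortest prefixes of $f$ of degree at least $\deg p$ and $\deg(p\tau^m)$, respectively. Then $36n^2<\deg v<d\deg\tau^m$. In $\Qb(x)$ put
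\[
X_i=\tau^{m+1-i}g(x),\qquad Y'=f_2g'(x),\qquad Y=v(Y').
\]
The pair $(X_0,Y)$ parametrizes a component of $p(X)=f_1(Y)$. Evaluating at a point of large height shows that this component lies in $\cF$. In particular, $\deg f_1/\deg p=k/l$ lies in a finite set $\mathcal D$.

It remains to show that $v$ is not flat, since we may then take for $\cT$ all non-flat words of degree less than $d\deg\tau^m$. Suppose that an angle function $\alpha$ on $\Qb(Y)$ is flat on $\Qb(Y')$. The field $\Qb(X_{\kappa j},Y)$ has degree at most $n$ over $\Qb(Y)$, and all the fields here have genus zero. By Lemma \ref{lem:spread}, $\alpha$ is flat on $\Qb(X_{\kappa j},Y)$. The degrees $[\Qb(X_{ij},Y):\Qb(X_{ij})]$ for $0\leq i\leq\kappa$ are non-increasing and at most $\kappa$, so two consecutive ones are equal. Lemma \ref{lem:descend} then shows that $\tau^j$ is flat, a contradiction.
\end{proof}

Call a word \emph{plain} if it has no subword in $\cT$. By Lemma \ref{lem:parallel}, plain words do not meet $\Theta_0$. So Lemmas \ref{lem:mult} and \ref{lem:sub} give an $\epsilon>0$ such that
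\begin{equation}\label{eq:gap}
\sum_{f}(\deg f)^{-\rho+\epsilon}<\infty,
\end{equation}
where $f$ runs over the elements of $M$ represented by plain words. A \emph{block} is a non-plain word all of whose proper suffixes are plain. It begins with a word of $\cT$, and it is a letter followed by a plain word. Reading from the right, we see that every word is uniquely a plain word followed by a product of blocks.

Next we choose normal forms. Let $\cF$ and $h_0$ satisfy Proposition \ref{prop:key} for all the words of $\cT$ at once, and take $A$ as in \eqref{eq:roots} with $h_1=h_0$. Fix total orders on $A$ and on $S$. To a pair $(w,Q)\in W\times A$ attach the sequence consisting of $Q$ followed by the letters of $w$ from right to left. Write $(w',Q')\prec(w,Q)$ if the two sequences differ at a position where both are defined, and the first sequence is smaller at the first such position. Define $\prec$ on words in the same way. The relation persists when letters are added on the left of either word.

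Distinct pairs with the same value $w(Q)$ are comparable, because every letter increases the height. So each point of $MA$ is the value of a unique least pair, which we call \emph{normal}. If $(uw,Q)$ is normal, then so is $(w,Q)$. The \emph{cone} of a normal pair is
\[
\cC(w,Q)=\{u\in W:(uw,Q)\text{ is normal}\}.
\]
Distinct words in a cone represent distinct elements of $M$.

\begin{lemma}\label{lem:cones}
Only finitely many sets occur as cones of normal pairs $(w,Q)$ in which $w$ is a product of blocks.
\end{lemma}

\begin{proof}
Put $x=w(Q)$. Discarding finitely many pairs, we may assume that $h(x)$ exceeds the heights of all points of $A$. Then $w$ begins with a word of $\cT$, so Proposition \ref{prop:key} applies with $x$ in the role of $\tau(x)$. Let $\mathcal G$ be the set of $\Gamma\in\cF$ that contain a point $(x,w''(Q'))$ with $(w'',Q')\prec(w,Q)$. We claim that $u\notin\cC(w,Q)$ if and only if
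\begin{enumerate}
\item[(a)] $u=v$ in $M$ for some word $v\prec u$, or
\item[(b)] some $\Gamma\in\mathcal G$ is contained in the curve $u(X)=v(Y)$ for some word $v$.
\end{enumerate}
The cone then depends only on the subset $\mathcal G$ of $\cF$, which proves the lemma.

Each of (a) and (b) produces a smaller pair with the same value as $(uw,Q)$. Conversely, suppose that $w'(Q')=u(x)$ with $(w',Q')\prec(uw,Q)$. If $(w',Q')=(vw,Q)$ for some $v$, then (a) holds by Proposition \ref{prop:key}(2).

Otherwise $(w',Q')\prec(w,Q)$. Write $w'=vw''$, where $w''$ is the shortest suffix for which $y=w''(Q')$ satisfies $h(y)\geq h(x)$. The sequence of $(w'',Q')$ is not a proper initial part of that of $(w,Q)$, since those have values of smaller height. Hence $(w'',Q')\prec(w,Q)$. By minimality and \eqref{eq:high}, $h(y)\leq\frac54d\,h(x)$. As $u(x)=v(y)$, we get $3/5\leq\deg u/\deg v\leq25d/12\leq d^3$. So (b) holds by Proposition \ref{prop:key}(1).
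\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)} and \textup{(3)}]
Let $\cC_1,\dots,\cC_q$ be the cones in Lemma \ref{lem:cones}, where the empty product is allowed. For each block $u\in\cC_i$, the set $\{u':u'u\in\cC_i\}$ is some $\cC_j$, and we draw an edge from $i$ to $j$ with label $u$. Thus the paths from $i$ correspond to the products of blocks in $\cC_i$. Put
\[
\zeta_i(z)=\sum_{u\in\cC_i}(\deg u)^{-z},\qquad
\eta_i(z)=\sum_{\substack{u\in\cC_i\\ u\text{ plain}}}(\deg u)^{-z},\qquad
\bA_{ij}(z)=\sum_{u:\,i\to j}(\deg u)^{-z}.
\]
By \eqref{eq:gap}, the vector $\eta$ and the matrix $\bA$ converge absolutely for $\operatorname{Re}z\geq\rho-\epsilon$. For real $z>\rho$, the series $\zeta(z)=\sum_n\bA(z)^n\eta(z)$ converges and $\eta_i(z)\geq1$. So $\bA(z)$ has spectral radius less than $1$ there, and $\bA(\rho)$ has spectral radius at most $1$. It follows that $\zeta=(I-\bA)^{-1}\eta$ is meromorphic for $\operatorname{Re}z>\rho-\epsilon$. By \eqref{eq:order}, it has at most a simple pole at $\rho$.

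Suppose that $\rho=0$. By Karamata's Tauberian theorem \cite{Kor}, the number of $u\in\cC_i$ of degree at most $T$ is $(c_i+o(1))\log T$, where $c_i\geq0$ is the residue of $\zeta_i$. We sum over the cones of the pairs $(w,Q)$ with $w$ empty and use \eqref{eq:high}. Thus $\cN_P(B)/\log T$ converges, and the limit is positive by \eqref{eq:order}. This proves (3).

Now suppose that $\rho>0$ and that the degrees are acyclic. We claim that $I-\bA(z_0)$ is invertible whenever $\operatorname{Re}z_0=\rho$ and $z_0\neq\rho$. If not, then the submatrix $\bA'$ of some strongly connected component has a vector $\xi\neq0$ with $\bA'(z_0)\xi=\xi$. Then $|\xi|\leq\bA'(\rho)|\xi|$ entrywise. By the Perron--Frobenius theorem, $\bA'(\rho)$ has spectral radius $1$, equality holds, and no entry of $\xi$ vanishes. Equality in the triangle inequality gives
\[
\frac{\xi_i}{|\xi_i|}=(\deg u)^{\rho-z_0}\frac{\xi_j}{|\xi_j|}
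\]
for every edge $u:i\to j$ of the component. So the degrees of its closed paths generate a discrete, hence cyclic, subgroup of $\mathbb{R}_{>0}$. Since the degrees are acyclic, there is a homomorphism $\chi:\Q_{>0}\to(\Q,+)$ that vanishes on this subgroup, with $\chi(\deg\phi)\neq0$ for some $\phi\in S$. Every path in the component can be closed up by one of finitely many paths, so $\chi\circ\deg$ is bounded on the paths in the component.

As $\bA'(\rho)$ has spectral radius $1$, the sum of $(\deg f)^{-\rho}$ over the paths $f$ in the component from a given vertex diverges. These paths represent distinct maps. By Lemma \ref{lem:mult}, for each $n$ one of them meets $\Theta_0\phi^n\Theta_0$, say $fg'=p\,\Theta_0\phi^n\Theta_0g$. Apply Lemma \ref{lem:parallel} to both copies of $\Theta_0$. We obtain prefixes $f_1,f_1'$ of $f$, each followed in $f$ by a word of $\cT$, with
\[
\frac{\deg f_1}{\deg p}\in\mathcal D,\qquad\frac{\deg f_1'}{\deg(p\,\Theta_0\phi^n)}\in\mathcal D.
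\]
A subword of $f$ that belongs to $\cT$ either starts a block or crosses a boundary between blocks. So $f_1$ and $f_1'$ differ by boundedly many letters from paths in the component, and $\chi(\deg f_1)$ and $\chi(\deg f_1')$ are bounded. Hence $n\chi(\deg\phi)$ is bounded independently of $n$. This contradiction proves the claim.

So $\zeta_i$ is holomorphic on $\operatorname{Re}z\geq\rho$, apart from at most a simple pole at $\rho$. The Wiener--Ikehara theorem \cite{Kor} gives constants $c_i\geq0$ with
\[
\#\{u\in\cC_i:\deg u\leq T\}=(c_i+o(1))T^\rho.
\]

It remains to pass to heights. Let $A_n$ be the set of points of $MA$ whose normal word is a product of exactly $n$ blocks. For $x\in A_n$, let $c(x)$ be the constant $c_i$ of its cone. By \eqref{eq:gap} and \eqref{eq:high}, the sum $\sum_{x\in A_n}h(x)^{-\rho}$ converges, and the points whose normal word has fewer than $n$ blocks contribute $o(T^\rho)$ to the count. Every other point of $MA$ is uniquely $u(x)$, with $x\in A_n$ and $u$ in the cone of $x$. By \eqref{eq:order}, a given $x$ contributes $O((T/h(x))^\rho)$, uniformly in $x$. By dominated convergence and \eqref{eq:tate}, the upper and lower limits of $\cN_P(B)/T^\rho$ therefore lie between the two numbers
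\[
\sum_{x\in A_n}c(x)\,(h(x)\pm b_S)^{-\rho}.
\]
These are finite, and they are positive by \eqref{eq:order}. Their ratio tends to $1$ as $n\to\infty$, because $h(x)\geq2^n$ on $A_n$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound is \eqref{eq:upper}, and for non-special $S$ the lower bound follows from Theorem \ref{thm:main}. Let $S$ be special, with invariant flat angle function $\alpha$. Let $\omega$ be a meromorphic $12$-fold differential on $\PP^1$ with divisor $-12\sum_z(1-\alpha(z))[z]$. Each $f\in M$ satisfies $f^*\omega=\lambda(f)\omega$ for a constant $\lambda(f)$. Since $\lambda$ is multiplicative, it takes $O((\log T)^s)$ values on the maps of degree at most $T$.

At a point $z$ with $\alpha(z)>0$ there is a local coordinate $t$, vanishing at $z$, with $\omega=(d(t^{\alpha(z)}))^{12}$. In such coordinates at $z$ and at $f(z)$, we have $f(t)^{12\alpha(f(z))}=\lambda(f)\,t^{12\alpha(z)}$. So the pair $(\lambda(f),f(z))$ determines $f$ up to at most $12$ choices. Take for $z$ a non-singular point of $\Orb_S(P)$. Then Lemma \ref{lem:sub} gives $\cN_P(B)\gg T^\rho(\log T)^{-s}$.

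Finally, suppose that $0<\alpha(z)<1$ for some $z$. Then $f(z)$ is singular for all $f\in M$, so the same argument gives $m(T)\ll(\log T)^s$. This is impossible if $M$ is free and $s\geq2$. In that case the signature is therefore $(\infty,\infty)$, and $S$ is conjugate to a set of monomials. Hence the sets in the last assertion of the corollary are non-special. They have $\rho=\sigma>0$, and Theorem \ref{thm:main}(2) applies to every high point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bea} A. Beaumont, \emph{A uniform Tits alternative for endomorphisms of the projective line}, arXiv:2504.14263.

\bibitem{BHZ} J. P. Bell, W. Hindes and X. Zhong, \emph{Counting points by height in semigroup orbits}, arXiv:2305.04960.

\bibitem{BHPT} J. P. Bell, K. Huang, W. Peng and T. J. Tucker, \emph{A Tits alternative for endomorphisms of the projective line}, J. Eur. Math. Soc. \textbf{26} (2024), 4903--4922.

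\bibitem{Can} J. W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984), 123--148.

\bibitem{DG} H. Darmon and A. Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{H} W. Hindes, \emph{Counting points of bounded height in monoid orbits}, with an appendix by U. Zannier, Math. Z. \textbf{301} (2022), 3395--3416. Numbering as in arXiv:2006.08563.

\bibitem{H2} W. Hindes, \emph{Arithmetic growth in partially commutative semigroups of endomorphisms}, arXiv:2610.02348.

\bibitem{Kal} A. Kalmynin, \emph{Klarner's sequences have density $0$}, arXiv:2611.22034.

\bibitem{Kor} J. Korevaar, \emph{Tauberian Theory: A Century of Developments}, Springer, 2004.

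\bibitem{Mil} J. Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann Sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem{Pak1} F. Pakovich, \emph{On semiconjugate rational functions}, Geom. Funct. Anal. \textbf{26} (2016), 1217--1243.

\bibitem{Pak2} F. Pakovich, \emph{On algebraic curves $A(x)-B(y)=0$ of genus zero}, Math. Z. \textbf{288} (2018), 299--310.

\bibitem{Hom} \emph{Semigroups of homotheties, monomials, and polynomials under composition}, preprint, arXiv:2612.06467.

\bibitem{ST} K. F. Shamazov and A. L. Talambutsa, \emph{On orbit sets generated by semigroups of one-dimensional affine functions}, arXiv:2507.06875.

\bibitem{Yang} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019), 7259--7323.

\end{thebibliography}

\end{document}
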